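\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\EE{\mathcal{E}}
\newcommand\HH{\mathrm{H}}
\newcommand\Qbar{\overline{\QQ}}
\newcommand\Mbar{\overline{M}}
\newcommand\Zbar{\overline{Z}}

\title[Hypersurfaces and good reduction]{Hypersurfaces: Periods, hyperplane sections, and good reduction}
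\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G35 (14J70, 14D07, 11J87, 32S40)}

\begin{document}

\begin{abstract}
We prove finiteness theorems of Shafarevich type for hypersurfaces of arbitrary Hodge level. Over a ring of $S$-integers, a smooth hypersurface of degree at least $3$ is a hyperplane section of only finitely many smooth hypersurfaces. In particular, only finitely many smooth surfaces in $\PP^3$ of given degree have a smooth plane section over such a ring. When no section is given, we bound the height of a hypersurface with good reduction in terms of its distance to an explicit closed set of very singular forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field and $S$ a finite set of finite places of $K$. Answering a question of Shafarevich, Faltings \cite{Fa83} showed that only finitely many curves over $K$ of given genus $g\geq2$ have good reduction outside $S$. Javanpeykar and Loughran conjectured the same for smooth complete intersections of each type \cite[Conj.~1.4]{JL}. For hypersurfaces of type $(d;n)$, that is, of degree $d$ in $\PP^{n+1}$, this is a statement about forms whose discriminant is an $S$-unit. The conjecture has been proved for:
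\begin{itemize}
\item Complete intersections of Hodge level at most $1$ \cite[Thm.~1.1]{JL}. The hypersurfaces of degree at least $3$ among these are plane curves, cubic surfaces (treated earlier in \cite{Scholl}), cubic threefolds and fivefolds, and quartic threefolds.
\item K3 surfaces and cubic fourfolds \cite{Andre}.
\item Sextic surfaces \cite{JL2}; see also \cite{JLM}.
\end{itemize}
Each of these cases is reduced to the unit equation or to Faltings's theorem on abelian varieties. In higher Hodge level, Lawrence and Venkatesh \cite{LV} proved that the hypersurfaces over $\QQ$ with good reduction outside $S$ are not Zariski dense when $n$ is large and $d$ is large in terms of $n$; see \cite{BKU,Ji} for refinements. Ellenberg, Lawrence and Venkatesh \cite{ELV} proved a sparsity theorem, and Chenevier \cite{Ch} has conditional non-existence results over $\ZZ$. The method of \cite{LV} has led to finiteness theorems for subvarieties of abelian varieties \cite{LS,KM}, where monodromy can be controlled on every subvariety of the moduli space.

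In this paper we prove finiteness theorems for hypersurfaces with no restriction on the Hodge level. Let $X$ be a hypersurface over $K$ with good reduction outside $S$, in the sense of \cite[Def.~4.6]{JL}. We call a hyperplane section of $X$ \emph{good} if its closure in the good model of $X$ is smooth at every finite place outside $S$. Such a section again has good reduction outside $S$.

\begin{theorem}\label{thm:flags}
Let $d\geq3$ and $n\geq e\geq1$, and assume that the type $(d;e)$ has Hodge level at most $1$. Up to $K$-linear isomorphism, there are only finitely many hypersurfaces $X$ of type $(d;n)$ over $K$ with good reduction outside $S$ which admit a chain
\[
X=X_n\supset X_{n-1}\supset\dots\supset X_e
\]
in which each $X_{i-1}$ is a good hyperplane section of $X_i$.
\end{theorem}

The case $e=n$ is the theorem of Javanpeykar and Loughran for these hypersurfaces. As one may always take $e=1$, Theorem~\ref{thm:flags} applies to every $d\geq3$ and every $n$. A single good hyperplane section suffices for surfaces in $\PP^3$ of any degree, for cubic sixfolds and for quartic fourfolds. The theorem follows by induction from a relative statement.

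\begin{theorem}\label{thm:relative}
Let $d\geq3$ and $n\geq2$, and let $Y$ be a smooth hypersurface of type $(d;n-1)$ over $K$. Up to $K$-linear isomorphism, only finitely many hypersurfaces of type $(d;n)$ over $K$ with good reduction outside $S$ have a good hyperplane section which is $K$-linearly isomorphic to $Y$.
\end{theorem}

This is an analogue in several variables of the finiteness of monic polynomials of given degree with unit discriminant, for which see \cite{EG}.

Our next result involves no hyperplane. Put $N=n+2$ and let $\Mbar$ be the GIT quotient by $\SL_N$ of the projective space of forms of degree $d$ in $N$ variables. We call a non-zero form $F$ \emph{exact} if the natural volume form on the smooth affine variety $F=1$ is exact. The semistable exact forms define a closed subset $\EE\subset\Mbar$. Exact forms are very singular. A form is not exact if its hypersurface is smooth or nodal, or has log canonical threshold at least $N/d$, or is reduced with minimal exponent at least $N/d$ (Lemma~\ref{lem:mild}).

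Let $h$ be an ample height on $\Mbar$, and let $\lambda_v(\EE,\cdot)\geq0$ be minus the logarithm of the $v$-adic distance to $\EE$ (zero if $\EE$ is empty). Write $S_\infty$ for the union of $S$ and the infinite places.

\begin{theorem}\label{thm:height}
Let $d\geq3$ and $n\geq1$. There is a constant $C$ such that every hypersurface $X$ of type $(d;n)$ over $K$ with good reduction outside $S$ satisfies
\[
h(X)\leq C\Big(1+\sum_{v\in S_\infty}\lambda_v(\EE,X)\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:finite}
Let $d\geq3$ and $n\geq1$. Up to $K$-linear isomorphism, only finitely many hypersurfaces $X$ of type $(d;n)$ over $K$ with good reduction outside $S$ satisfy any one of the following conditions.
\begin{enumerate}
\item For each $v\in S_\infty$, the moduli point of $X$ lies in a prescribed compact subset of $(\Mbar\setminus\EE)(K_v)$.
\item The moduli point of $X$ lies on a prescribed closed subvariety of $\Mbar$ disjoint from $\EE$.
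\item $N$ is prime, and in suitable coordinates over $\overline K$ the hypersurface $X$ is invariant under the Heisenberg subgroup of $\SL_N$ of order $N^3$.
\end{enumerate}
\end{corollary}

These results fall short of the conjecture itself, which we do not obtain in full for any new type. Theorem~\ref{thm:height} reduces it, for a given type, to the emptiness of $\EE$. However $\EE$ is not always empty (Remark~\ref{rem:octic}), and we do not know whether it is empty for quintic surfaces.

We now describe the proofs. The arithmetic input is Schmidt's subspace theorem, in the form given by Ru and Vojta \cite{RV}. We apply it on \'etale covers in which a boundary divisor breaks into many components. This device comes from the proof of Siegel's theorem by Corvaja and Zannier \cite{CZ}; see \cite{Fa02,AM} for its use in higher dimension, and \cite{CGMP} for another way of passing from degenerations to finiteness. To obtain finiteness, such covers are needed for every subvariety $Z$ of the moduli space, however small its monodromy group.

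We construct the covers from the homology of the varieties $F=1$. When $F$ degenerates to a singular form $F_0$, the cycles which come from $F_0=1$ span a subspace, and this subspace is preserved by the monodromy along the boundary divisor. Our main geometric result (Theorem~\ref{thm:orbit}) says that it has an infinite orbit under the monodromy of $Z$, unless $F_0$ is exact. If the orbit were finite, Hodge theory would express the Grothendieck residue of $F$ through periods which stay bounded, whereas the residue has a pole at $F_0$. The singularities of $F_0$ need not be isolated. For a related non-vanishing statement for Calabi--Yau degenerations, see \cite{SYZ}.

Given a good hyperplane $y=0$, we may also replace $y$ by $y^m$, for any $m$. When the section is fixed, this freedom is enough to make every boundary point non-exact, and Theorem~\ref{thm:relative} follows.

\subsection*{Outline of the paper}
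Section~\ref{sec:geometry} contains the Hodge theory and the proof of Theorem~\ref{thm:orbit}. In Section~\ref{sec:exact} we give criteria for non-exactness. Section~\ref{sec:covers} turns infinite monodromy orbits into height inequalities. The results stated above are proved in Section~\ref{sec:proofs}.

\begin{con}
Heights and local heights are normalised so as to be unchanged by finite extensions of the ground field. For a closed subscheme $D$ of a projective variety we put $m_S(D,x)=\sum_{v\in S_\infty}\lambda_v(D,x)$. When $K$ is extended, $S$ is replaced by the set of places above it. A subset of $U(K)$ is \emph{integral} if it consists of points of a fixed finite type model of $U$ over $\OO_K[S'^{-1}]$, for some finite set $S'$. Galois covers are torsors under finite groups and may be disconnected.
\end{con}

\section{The geometry of degenerating hypersurfaces}\label{sec:geometry}

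In this section and the next we work over $\CC$.

\subsection{Milnor fibres}
Grade $\CC[x_1,\dots,x_N]$ by positive integral weights $w_1,\dots,w_N$ with sum $w$. Let $G\neq0$ be homogeneous of degree $\delta>2\max w_i$, and put
\[
W_G=\{G=1\}\subset\CC^N,\qquad
\Omega=\sum_i(-1)^{i-1}w_ix_i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_N .
\]
By Euler's identity, $W_G$ is smooth of dimension $N-1$. The group $\mu_\delta$ acts on it through the grading.

\begin{definition}
We call $G$ \emph{regular} if the origin is its only critical point, and \emph{exact} if the class of $\Omega$ in $\HH^{N-1}(W_G,\CC)$ is zero.
\end{definition}

The $W_G$ form a smooth family. Hence a compact cycle on $W_G$ can be displaced to $W_{G'}$ for all $G'$ near $G$, and the integral of a polynomial differential form over the displaced cycle is continuous in $G'$. In particular, non-exactness is an open condition in the analytic topology.

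Suppose that $G$ is regular, and let $R$ be its Jacobian ring. The top non-zero piece of $R$ is one-dimensional, of degree $\sigma=N\delta-2w$, and the Grothendieck residue
\[
\Res_G(Q)=\Res_0\frac{Q\,dx_1\wedge\dots\wedge dx_N}{\partial_1G\cdots\partial_NG}
\]
induces an isomorphism $R_\sigma\to\CC$. By the transformation law \cite[\S5.1]{GH},
\begin{equation}\label{eq:transformation}
\partial_iG=\sum_ja_{ij}x_j\ \text{ for all }i\quad\Longrightarrow\quad\Res_G(\det(a_{ij}))=1 .
\end{equation}
Let $H_a\subset\HH^{N-1}(W_G,\CC)$ be the subspace on which $\zeta\in\mu_\delta$ acts as $\zeta^a$.

\begin{theorem}[Steenbrink \cite{St}]\label{thm:steenbrink}
Let $G$ be regular. The $\mu_\delta$-invariant part of $\HH^{N-1}(W_G,\QQ)$ is pure of weight $N$, and its $\mu_\delta$-stable complement is pure of weight $N-1$. Let $k\in\ZZ$ and $p=N-\lceil(k+w)/\delta\rceil$. If $Q$ is homogeneous of degree $k$ then $[Q\Omega]\in F^pH_{k+w}$, and $Q\mapsto[Q\Omega]$ induces an isomorphism $R_k\cong\Gr_F^pH_{k+w}$.
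\end{theorem}

We write $H$ for whichever of the two pure summands has $H_w$ and $H_{-w}$ in its complexification. Theorem~\ref{thm:steenbrink} shows that the smallest non-zero step of the Hodge filtration of $H_w$ is the \emph{line} spanned by $[\Omega]$. In particular $G$ is not exact. At the other extreme, the last non-zero graded piece of $H_{-w}$ is $R_\sigma$.

\subsection{Two families}\label{sec:families}
Fix $d\geq3$. We use the following families of polynomials $G$, each parametrised by an affine space $P$.

\smallskip\noindent
\emph{Family A.} All weights are $1$, $N\geq3$, and $P$ is the space of forms of degree $d$.

\smallskip\noindent
\emph{Family $B_m$, for $m\geq1$.} Fix a regular form $f_d$ of degree $d$ in $r\geq2$ variables. Let $P$ be the space of polynomials $f=f_d+f_{d-1}+\dots+f_0$, with $f_j$ homogeneous of degree $j$. To $f$ we attach
\[
G_{f,m}(x_1,\dots,x_r,y)=\sum_jf_j(x)\,y^{m(d-j)}=y^{md}f(x/y^m).
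\]
Here $N=r+1$, the weights are $(m,\dots,m,1)$ and $\delta=md$. Every non-zero critical point has $y\neq0$, and $G_{f,m}$ is regular if and only if the affine hypersurface $f=0$ is smooth. We let $\mathbb G_m$ act on $P$ by $\lambda\cdot f=\sum\lambda^{d-j}f_j$, so that
\begin{equation}\label{eq:scaling}
G_{\lambda^m\cdot f,m}(x,y)=G_{f,m}(x,\lambda y).
\end{equation}

In both cases the set $P^\circ$ of regular members is defined by $\Delta\neq0$, where $\Delta$ is the usual discriminant (of the homogenisation of $f$, in Family $B_m$). The polynomial $\Delta$ is homogeneous of positive degree for the action of $\mathbb G_m$, which in Family A is by scalars. Its zero set is irreducible, being the image of the irreducible variety of pairs consisting of a member and a singular point of its hypersurface.

The spaces $H$ form a polarisable variation of Hodge structure on $P^\circ$ with an integral structure. We fix a $\mu_\delta$-invariant polarisation $\psi$. The next lemma is a form of the formula of Carlson and Griffiths \cite{CG}.

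\begin{lemma}\label{lem:pairing}
For each of these families there is a constant $\kappa\neq0$ such that
\[
\psi([Q\Omega],[\Omega])=\kappa\Res_G(Q)
\]
for all regular members $G$ and all $Q$ of degree $\sigma$.
\end{lemma}

\begin{proof}
The polarisation pairs the Hodge graded pieces of $H_w$ and $H_{-w}$ perfectly, in opposite order. By Theorem~\ref{thm:steenbrink}, the left side is therefore a non-zero linear form on $R_\sigma$. So the formula holds with $\kappa$ a nowhere vanishing holomorphic function on $P^\circ$. Take for $Q$ the Hessian of $G$, whose residue is $\dim R$. This expresses $\kappa$ as a polynomial in periods of algebraic forms. These have moderate growth \cite{De70}, so $\kappa$ is a regular function.

Let $g$ be a scalar matrix in Family A, or a scaling of $y$ in Family $B_m$. Then $g:W_{G\circ g}\to W_G$ preserves $\psi$, since it is a parallel transport along an orbit of a connected group. Replacing $(G,Q)$ by $(G\circ g,Q\circ g)$ thus multiplies both $\psi([Q\Omega],[\Omega])$ and $\Res_G(Q)$ by $(\det g)^{-2}$. Hence $\kappa$ is $\mathbb G_m$-invariant. A unit on $P^\circ$ is a constant times a power of the irreducible factor of $\Delta$, which has positive degree. So $\kappa$ is constant.
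\end{proof}

\subsection{Cycles which survive a degeneration}\label{sec:degeneration}
Let $B$ be a smooth connected algebraic curve, let $0\in B$ and put $B^*=B\setminus\{0\}$. Let $t\mapsto G_t$ be a morphism from $B$ to one of our families, such that $G_t$ is regular for $t\neq0$ and $G_0$ is non-zero and not regular. Write $W_t=W_{G_t}$.

\begin{lemma}\label{lem:pole}
There is a polynomial $Q_t$ of degree $\sigma$, with coefficients regular on $B$, such that $Q_0=0$ and $\Res_{G_t}(Q_t)=1$ for all $t\neq0$.
\end{lemma}

\begin{proof}
The residue is unchanged by homogeneous changes of coordinates with Jacobian $1$. After such a change, independent of $t$, the $x_N$-axis consists of critical points of $G_0$: in Family A we use an element of $\SL_N$, and in Family $B_m$ a substitution $x\mapsto x+by^m$. Write $\partial_iG_t=\sum_ja_{ij}x_j$ with $a_{ij}$ homogeneous and
\[
a_{iN}x_N=\partial_iG_t(0,\dots,0,x_N).
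\]
The last column of $(a_{ij})$ vanishes at $t=0$. By \eqref{eq:transformation} we may take $Q_t=\det(a_{ij})$.
\end{proof}

For $t$ near $0$, let $I\subset\HH_{N-1}(W_t,\QQ)$ be the subspace spanned by the cycles displaced from $W_0$. If $\pi$ denotes the smooth morphism with fibres $W_t$, then Poincar\'e duality identifies $\HH_{N-1}(W_t,\QQ)$ with the stalk at $t$ of $R^{N-1}\pi_!\QQ(N-1)$, and $I$ is the image of the stalk at $0$ in a nearby stalk.

\begin{theorem}\label{thm:orbit}
If $G_0$ is not exact, then the orbit of $I$ under $\pi_1(B^*,t)$ is infinite.
\end{theorem}

\begin{proof}
Suppose that the orbit is finite. Passing to a finite cover of $B$, and deleting all but one of the points above $0$, we may assume that $I$ extends to a local subsystem on $B^*$ and that the local monodromy at $0$ is unipotent. Let $A\subset H$ be the local subsystem of classes which vanish on $I$. It is stable under $\mu_\delta$.

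We claim that $A$ is a subvariation of Hodge structure. The map from the stalk at $0$ of $R^{N-1}\pi_!\QQ$ to its nearby cycles is a morphism of mixed Hodge structures \cite{Sa}. Hence $A$ is a mixed Hodge substructure of the limit $H_{\lim}$. Let $a$ be the rank of $A$. Monodromy preserves a lattice, so it acts on $\bigwedge^aA$ by signs. The line $\ell=(\bigwedge^aA)^{\otimes2}$ therefore lies in the monodromy invariant part $T$ of $(\bigwedge^aH)^{\otimes2}$. By the theorem of the fixed part \cite[Thm.~7.22]{Schmid}, $T$ is a constant subvariation. So $T$, with its Hodge structure, is a mixed Hodge substructure of $(\bigwedge^aH_{\lim})^{\otimes2}$. As $\ell$ is one too, $\ell$ is a Hodge substructure of $T$. Thus at each point of $B^*$ the Deligne torus preserves $\ell$, and hence preserves $A$. This proves the claim.

It follows that $H=A\oplus A'$, where the orthogonal complement $A'$ is again a $\mu_\delta$-stable subvariation. The line spanned by $[\Omega]$ is a step of the Hodge filtration of $H_w$, so it lies in $A_\CC$ or in $A'_\CC$. Since $G_0$ is not exact, $\Omega$ has a non-zero period on $I$ for all $t$ near $0$. Hence $[\Omega]\in A'_\CC$ for such $t$.

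Choose cycles on $W_0$ whose displacements $\gamma_i(t)$ form a basis of $I$. The periods over the $\gamma_i(t)$ define a flat map on $H$ with kernel $A$. So there are constants $c_{ij}$ such that
\[
\psi(\xi,\xi')=\sum_{i,j}c_{ij}\int_{\gamma_i(t)}\xi\int_{\gamma_j(t)}\xi'
\qquad\text{for all }\xi\in H_\CC,\ \xi'\in A'_\CC .
\]
With $Q_t$ as in Lemma~\ref{lem:pole}, Lemma~\ref{lem:pairing} now gives
\[
\kappa=\sum_{i,j}c_{ij}\int_{\gamma_i(t)}Q_t\Omega\int_{\gamma_j(t)}\Omega .
\]
The integrals are continuous at $t=0$ and $Q_0=0$, so the right side tends to $0$. This contradicts $\kappa\neq0$.
\end{proof}

\section{Exact forms}\label{sec:exact}

\subsection{Forms with mild singularities}
We first consider Family A. The class of $\Omega$ also arises in the study of Bernstein--Sato polynomials; compare \cite{BMT}.

The set of exact forms is constructible. Indeed, $P\setminus\{0\}$ has a stratification such that on each stratum the de Rham cohomology of the $W_F$ is an algebraic vector bundle, of which $[\Omega]$ is a section. Being closed in the analytic topology, this set is Zariski closed in $P\setminus\{0\}$. It is stable under $\GL_N$ and under all field automorphisms of $\CC$. Hence the image $\EE\subset\Mbar$ of the semistable exact forms is closed and defined over $\QQ$, and a point lies in $\EE$ if and only if its polystable representative is exact.

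\begin{lemma}\label{lem:mild}
Let $F$ be a non-zero form of degree $d$, with divisor $X\subset\PP^{N-1}$. Then $F$ is not exact in either of the following cases.
\begin{enumerate}
\item The pair $(\PP^{N-1},\frac NdX)$ is log canonical.
\item $X$ is reduced and has minimal exponent at least $N/d$ at every point.
\end{enumerate}
\end{lemma}

A node has minimal exponent $(N-1)/2\geq N/d$, so (2) applies to all nodal hypersurfaces.

\begin{proof}
The variety $W_F$ is an \'etale $\mu_d$-cover of $\PP^{N-1}\setminus X$, and $\Omega|_{W_F}$ is the pull-back of the multivalued form $\Omega/F^{N/d}$.

(1) On a log resolution, $\Omega/F^{N/d}$ has order at least $-1$ along each boundary divisor. So $\Omega$ has logarithmic poles on a normal crossings compactification of $W_F$. A non-zero logarithmic form has a non-zero class \cite[\S3.2]{De71}.

(2) Write $N/d=p+\alpha$ with $p\in\ZZ$ and $0<\alpha\leq1$. Let $\mathcal M$ be the eigensummand of the direct image of $\OO_{W_F}$ on $\PP^{N-1}$ which is locally $\OO(*X)F^{-\alpha}$. It is a filtered direct summand of a mixed Hodge module. By \cite[Cor.~C]{MP}, the hypothesis means that its Hodge filtration agrees with the filtration by order of pole in levels $0,\dots,p$. Thus $F_{p-j}\mathcal M\cong\OO(N-jd)$ for $0\leq j\leq p$. One step of the Hodge filtration of the de Rham complex of $\mathcal M$ is therefore
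\[
\Omega^{N-1-p}_{\PP^{N-1}}(N-pd)\to\dots\to\Omega^{N-2}_{\PP^{N-1}}(N-d)\to\Omega^{N-1}_{\PP^{N-1}}(N).
\]
For $1\leq j\leq p$ we have $0<N-jd\leq N-1-j$, so by Bott's formula all terms but the last have no cohomology. The hypercohomology of this complex is thus one-dimensional, spanned by $\Omega/F^{N/d}$. It injects into $\HH^{N-1}(W_F,\CC)$ by the strictness of the Hodge filtration \cite{Sa}.
\end{proof}

\subsection{Polynomials with a given leading form}
We turn to the Families $B_m$.

\begin{proposition}\label{prop:nonexact}
Let $f=f_d+\dots+f_0$, with $f_d$ regular. If $G_{f,m}$ is exact for every $m\geq1$, then $f(u)=f_d(u+b)$ for some $b\in\CC^r$.
\end{proposition}

\begin{proof}
Let $V=\{f\neq0\}\subset\CC^r$ and $du=du_1\wedge\dots\wedge du_r$. In the coordinates $u=x/y^m$ and $y$, the open subset $y\neq0$ of $W_{G_{f,m}}$ is the cover $y^{md}f(u)=1$ of $V$, and on it
\[
\Omega=\pm y^{mr+1}du=\pm f^{-\alpha_m}du,\qquad \alpha_m=\frac rd+\frac1{md}.
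\]
All these covers are quotients of the infinite cyclic cover $\widetilde V=\{(u,\tau):e^\tau=f(u)\}$. For any $r$-cycle $\gamma$ on $\widetilde V$, the entire function $\alpha\mapsto\int_\gamma e^{-\alpha\tau}du$ therefore vanishes at every $\alpha_m$. The $\alpha_m$ accumulate at $r/d$, so it vanishes identically.

Let $k$ be the field generated by the coefficients of $f$. Choose $\alpha\in\CC$ such that $\alpha$ and $e^{2\pi i\alpha}$ are both transcendental over $k$. Then $\CC$ is flat over $\ZZ[T^{\pm1}]$ via $T\mapsto e^{2\pi i\alpha}$. Hence the homology of $V$ with coefficients in the local system of $f^{-\alpha}$ is spanned by cycles on $\widetilde V$, and $f^{-\alpha}du$ is exact. By the comparison theorem for regular connections \cite[Thm.~II.6.2]{De70}, there is an algebraic $(r-1)$-form $\eta$ on $V$ with
\begin{equation}\label{eq:twisted}
du=\nabla\eta,\qquad\text{where }\nabla=d-\alpha\,\frac{df}f\wedge{}.
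\end{equation}
This equation is linear over $k(\alpha)$, so we may take $\eta$ defined over $k(\alpha)$. Expand it as $\eta=\sum_{j\leq j_0}\alpha^j\eta_j$, with $\eta_j$ defined over $k$.

If $j_0\geq0$, then \eqref{eq:twisted} gives $df\wedge\eta_{j_0}=0$. As $f_d$ is regular, the critical points of $f$ are isolated, so the Koszul complex of $df$ is exact below degree $r$. Thus $\eta_{j_0}=\frac{df}f\wedge\beta$ for some $\beta$, and replacing $\eta$ by $\eta+\alpha^{j_0-1}\nabla\beta$ lowers $j_0$. We may therefore assume that $j_0=-1$. Then $du=-\frac{df}f\wedge\eta_{-1}$, so $f$ has no critical point on $V$.

Now consider the deformation $s^df(u/s)$, $s\in\CC$, of the isolated singularity $f_d$. All its critical points tend to the origin with $s$, and all have critical value $0$. By the non-splitting theorem of Lazzeri and L\^e \cite{La,Le}, a deformation with a single critical value has a single critical point. Translating $f$, we may assume that this point is the origin. The deformation then has constant Milnor number at the origin. Such a deformation of a quasi-homogeneous singularity has constant multiplicity \cite{Gr}. So $f$ has multiplicity $d$ at the origin, that is, $f=f_d$.
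\end{proof}

\section{Integral points and \'etale covers}\label{sec:covers}

\subsection{Splitting a boundary divisor}
Let $U$ be a quasi-projective variety over $\Qbar$, let $Z\subset U$ be an integral closed subvariety, and let $\nu$ be a divisorial valuation of the function field of $Z$.

\begin{definition}
We say that $\nu$ \emph{splits over $U$} if, for every $s$, there is a finite \'etale Galois cover $U'\to U$ such that $\nu$ has at least $s$ extensions to the function field of an irreducible component of $Z\times_UU'$.
\end{definition}

\begin{lemma}\label{lem:split}
Let $\mathbb L$ be a local system of lattices on $U(\CC)$. Suppose given a smooth connected variety $Z_1$ with a prime divisor $D_1$, a dominant generically finite morphism $Z_1\setminus D_1\to Z$ under which $D_1$ lies over $\nu$, and a morphism $z\mapsto G_z$ from $Z_1$ to one of the families of Section~\ref{sec:families}. Assume that:
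\begin{enumerate}
\item $G_z$ is non-zero for all $z$, and is regular exactly when $z\notin D_1$.
\item The pull-back of $\mathbb L$ to $Z_1\setminus D_1$ is the local system $\HH_{N-1}(W_{G_z},\ZZ)$.
\item $G_z$ is not exact for some $z\in D_1(\CC)$.
\end{enumerate}
Then $\nu$ splits over $U$.
\end{lemma}

\begin{proof}
Shrinking $Z_1$ around the generic point of $D_1$ preserves (3), as non-exactness is an open condition. So we may assume that $D_1$ is smooth, and that the constructible sheaf with stalks $\HH_{N-1}(W_{G_z},\QQ)$ is locally constant on $D_1$. The subspaces $I$ spanned by cycles displaced from the fibres over $D_1$ then form a local subsystem on a punctured tubular neighbourhood $T^*$ of $D_1$. Theorem~\ref{thm:orbit}, applied to a curve through a point as in (3), shows that $I$ has an infinite orbit under $\pi_1(Z_1\setminus D_1)$.

Choose $s$ distinct members of this orbit. For a large prime $\ell$, the corresponding saturated sublattices remain distinct modulo $\ell$. Let $U'\to U$ be the cover which parametrises bases of $\mathbb L/\ell\mathbb L$; it is algebraic and defined over $\Qbar$. Let $Z_1'$ be a connected component of its pull-back to $Z_1\setminus D_1$. The Galois group of $Z_1'$ is the monodromy group modulo $\ell$, and the image of $\pi_1(T^*)$ is a decomposition group of $D_1$. This image stabilises the reduction of $I$, so it has index at least $s$. Hence at least $s$ valuations of $Z_1'$ lie over $D_1$.

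Finally, $Z_1'$ dominates a component of $Z\times_UU'$, with degree at most the degree $c$ of $Z_1\setminus D_1$ over $Z$. So $\nu$ has at least $s/c$ extensions to that component, and $s$ was arbitrary.
\end{proof}

\subsection{The subspace theorem}
For a big divisor $L$ and an effective Cartier divisor $D$ on a projective variety, put
\[
\beta(L,D)=\liminf_{k\to\infty}\frac{\sum_{j\geq1}h^0(kL-jD)}{k\,h^0(kL)}.
\]
We use the following special case of the General Theorem of \cite{RV}.

\begin{theorem}[Ru--Vojta]\label{thm:RV}
Let $D_1,\dots,D_s$ be pairwise disjoint non-zero effective Cartier divisors on a geometrically integral projective variety over $K$. Let $L$ be a big divisor and let $\varepsilon>0$. Then
\[
\sum_i\beta(L,D_i)\,m_S(D_i,x)\leq(1+\varepsilon)h_L(x)+O(1)
\]
for all $K$-points $x$ outside a proper closed subset.
\end{theorem}

\begin{proposition}\label{prop:proximity}
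Let $U$ be a quasi-projective variety over $K$, let $\Sigma\subset U(K)$ be integral, and let $Z\subset U$ be a geometrically integral closed subvariety. Let $\Zbar$ be a smooth projective compactification of a dense open $Z^\circ\subset Z$ with simple normal crossings boundary, and let $A$ be ample on $\Zbar$. Let $D$ be a geometrically irreducible boundary component whose valuation splits over $U$. Then for every $\varepsilon>0$,
\[
m_S(D,x)\leq\varepsilon h_A(x)+O(1)
\]
for all $x\in\Sigma\cap Z^\circ$ outside a proper closed subset of $Z$.
\end{proposition}

\begin{proof}
We may assume that $A$ and $A+D$ are very ample. Put $z=\dim Z$ and fix an integer $b>4/\varepsilon$. Choose a cover $U'\to U$ such that, on a component of $Z^\circ\times_UU'$, the number $s$ of valuations over $D$ satisfies
\begin{equation}\label{eq:s}
s>2zb(1+b)^{z-1}\,\frac{A^{z-1}\cdot D}{A^z}.
\end{equation}
Let $\pi:Z'\to\Zbar$ be the normalisation of $\Zbar$ in this component. It is a Galois cover, of degree $e$ say. By the Chevalley--Weil theorem for $U'\to U$, after a finite extension of $K$ every point of $\Sigma\cap Z^\circ$ lifts to $Z'(K)$. We may also assume that all components of $\pi^{-1}(D)$ are defined over $K$.

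Over a small polydisc, each component of $Z'$ is a quotient of a cover obtained by extracting roots of the boundary coordinates. So $\pi^{-1}(D)$ is locally irreducible, and its irreducible components are disjoint. We may thus write $\pi^*D=D_1+\dots+D_s$, where the $D_i$ are disjoint effective Cartier divisors, permuted transitively by the Galois group.

Put $L=\pi^*A$. As $Z'$ is normal, $\mathcal F=\pi_*\OO_{\pi^*D}$ is torsion free of rank $e$ on $D$, so it embeds in $\OO_D(cA)^{\oplus e}$ for some $c\geq0$. Therefore
\begin{align*}
h^0(kL)-h^0(kL-bkD_1)
&\leq\sum_{0\leq i<bk}h^0(D_1,kL-iD_1)\\
&=\frac1s\sum_{0\leq i<bk}h^0(D,\mathcal F(kA-iD))\\
&\leq\frac{ebk}s\,h^0\big(D,(k+c+bk)A\big).
\end{align*}
As $k\to\infty$, the last expression and $h^0(kL)$ are asymptotic to
\[
\frac{eb(1+b)^{z-1}(A^{z-1}\cdot D)}{s\,(z-1)!}\,k^z
\qquad\text{and}\qquad
\frac{e\,A^z}{z!}\,k^z,
\]
respectively. By \eqref{eq:s}, we have $h^0(kL-jD_1)\geq h^0(kL)/2$ for all large $k$ and all $j\leq bk$. Hence $\beta(L,D_i)\geq b/2$ for every $i$. Theorem~\ref{thm:RV}, applied to a lift of $x$, gives $\frac b2m_S(D,x)\leq2h_A(x)+O(1)$ outside a proper closed subset, as required.
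\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\Mbar$ be any projective variety over $K$, with an ample effective Cartier divisor $\mathcal D$ and a closed subset $\EE\subset\mathcal D$. Let $\rho:U\to\Mbar\setminus\mathcal D$ be quasi-finite, with $U$ quasi-projective. Assume that, on every integral closed subvariety of $U_{\Qbar}$, each divisorial valuation whose centre on $\Mbar$ is contained in $\mathcal D$ but not in $\EE$ splits over $U$. Let $\Sigma\subset U(K)$ be an integral set on which
\begin{equation}\label{eq:integral}
h_{\mathcal D}(\rho(x))=m_S(\mathcal D,\rho(x))+O(1).
\end{equation}
Then there is a constant $C$ such that $h_{\mathcal D}(\rho(x))\leq C(1+m_S(\EE,\rho(x)))$ for all $x\in\Sigma$.
\end{corollary}

\begin{proof}
By Noetherian induction, it is enough to prove the inequality on a dense open subset of each positive-dimensional component $Z$ of the closure of $\Sigma$. Choose $\Zbar$ and $A$ as in Proposition~\ref{prop:proximity}, such that $\rho$ extends to $\Zbar\to\Mbar$, and extend $K$ so that the boundary components $D_i$ are geometrically irreducible. The divisor $\rho^*\mathcal D=\sum b_iD_i$ is big. So $h_A\leq C_1h_{\mathcal D}\circ\rho+O(1)$ on a dense open subset, for some $C_1$.

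If $\rho(D_i)\subset\EE$, then $m_S(D_i,x)\leq m_S(\EE,\rho(x))+O(1)$. Proposition~\ref{prop:proximity} applies to every other $D_i$ with $b_i>0$. Taking $\varepsilon$ small and using \eqref{eq:integral}, we find
\[
h_{\mathcal D}(\rho(x))\leq\tfrac12h_{\mathcal D}(\rho(x))+\Big(\sum b_i\Big)m_S(\EE,\rho(x))+O(1)
\]
for the points of $\Sigma$ in a dense open subset of $Z$. This gives the result.
\end{proof}

\section{Finiteness theorems for hypersurfaces}\label{sec:proofs}

We use three facts from \cite{JL} about hypersurfaces of degree at least $3$. Good models are unique \cite[Lem.~4.7]{JL}. If $\OO_K[S^{-1}]$ is principal, a hypersurface with good reduction outside $S$ has a good model over this ring \cite[Lem.~4.8]{JL}, and hence an equation with unit discriminant. Finally, a hypersurface has only finitely many twists with good reduction outside $S$ \cite[Thm.~4.10]{JL}. By the last fact, it suffices to prove our finiteness statements up to $\overline K$-linear isomorphism.

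\subsection{Hypersurfaces with a good hyperplane section}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
We may enlarge $S$, and so assume that $\OO=\OO_K[S^{-1}]$ is principal and that $Y$ has a good model $f_d=0$ over $\OO$. Put $r=n+1$. Any $X$ as in the theorem has an equation $F(x,y)$ over $\OO$, with unit discriminant, for which the given section is $y=0$. By the uniqueness of good models we may arrange that $F(x,0)=f_d$. Then $f=F(u,1)$ is an $\OO$-point of the parameter space $P$ of the Families $B_m$, and $\Delta(f)\in\OO^*$.

Translating $f$ by $b$ adds $\sum b_i\partial_if_d$ to $f_{d-1}$, and the $\partial_if_d$ are linearly independent. Fix a complement to their span, and let $P'\subset P$ consist of those $f$ for which $f_{d-1}$ lies in it. Enlarging $S$ again, we may translate each of our $f$ into $P'(\OO)$. We view $P'$ as a vector space with origin $f_d$, on which $\mathbb G_m$ acts with positive weights. The origin is the only translate of $f_d$ in $P'$.

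Let $\Mbar'$ be the weighted projective space of $P'$, and let $\mathcal D$ be the ample Cartier divisor on it defined by a suitable power of $\Delta$. Put $U=\{\Delta=1\}\subset P'$. The projection $\rho:U\to\Mbar'\setminus\mathcal D$ is finite. Since $\OO^*$ is finitely generated, its elements acquire roots of any given order in one finite extension of $K$. Over such an extension, we can move each $f$ into $U$ by acting with an $S$-unit. The resulting points form an integral set $\Sigma$ satisfying \eqref{eq:integral}.

We check the hypothesis of Corollary~\ref{cor:criterion} for $\Mbar'$, with empty exceptional set. Let $\nu$ be a divisorial valuation on a subvariety $Z\subset U_{\Qbar}$ with centre in $\mathcal D$, and let $f$ be the generic point of $Z$. In a finite extension of the function field there is a $\lambda$ such that $\lambda\cdot f$ is integral at a valuation over $\nu$, with reduction different from $f_d$. This reduction has $\Delta=0$. By Proposition~\ref{prop:nonexact}, there is an $m$ for which the reduction of $G_{\lambda\cdot f,m}$ is not exact at a general point. Adjoin an $m$th root of $\lambda$, so that the Milnor fibres of $G_{f,m}$ and $G_{\lambda\cdot f,m}$ become isomorphic by \eqref{eq:scaling}. Spreading out, we are in the situation of Lemma~\ref{lem:split}, with $\mathbb L$ the local system $\HH_{r}(W_{G_{f,m}},\ZZ)$ on $U$. So $\nu$ splits.

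By Corollary~\ref{cor:criterion} the set $\rho(\Sigma)$ has bounded height, and so it is finite. The point $\rho(f)$ determines $X$ up to $\overline K$-linear isomorphism. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
There are finitely many possibilities for $X_e$ by \cite[Thm.~1.1]{JL}. Now apply Theorem~\ref{thm:relative} successively to $X_{e+1},\dots,X_n$.
\end{proof}

\begin{remark}
The induction may start from any type for which the conjecture is known. For example, by \cite{JL2}, only finitely many sextic threefolds with good reduction outside $S$ have a good hyperplane section.
\end{remark}

\subsection{Arbitrary hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
We use Family A. Choose invariants $I_0,\dots,I_k$ of the same degree, with integer coefficients, which embed $\Mbar$ in projective space and such that $I_0$ is a power of $\Delta$. Let $\mathcal D$ be the divisor $I_0=0$. If $X$ has good reduction at $v$, then the ratios $I_j/I_0$ are $v$-integral at $X$. So $h_{\mathcal D}=m_S(\mathcal D,\cdot)+O(1)$ on the moduli points under consideration.

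As in \cite[\S6]{JL}, we add a level structure. Let $\widetilde P\to P^\circ$ be the finite \'etale cover which parametrises bases of $\HH_{N-1}(W_F,\ZZ/3\ZZ)$. The action of $\GL_N$ lifts to $\widetilde P$. A regular form is stable, so its orbit is closed in $P^\circ$ and its stabiliser is finite. By Theorem~\ref{thm:steenbrink}, the classes of $\Omega,x_1\Omega,\dots,x_N\Omega$ are linearly independent. Hence the stabiliser acts faithfully on the lattice $\HH_{N-1}(W_F,\ZZ)$, and by Minkowski's lemma it acts faithfully modulo $3$. So $\GL_N$ acts freely on the affine variety $\widetilde P$, and the quotient map $\widetilde P\to U$ is a $\GL_N$-torsor. The homology of the $W_F$ descends to a local system $\mathbb L$ on $U$, and the induced map $\rho:U\to\Mbar\setminus\mathcal D$ is finite.

Our hypersurfaces have equations with unit discriminant over $\OO_K[S'^{-1}]$, for a fixed finite set $S'\supset S$. By the Chevalley--Weil theorem, these equations lift to an integral subset of $\widetilde P$ over one finite extension of $K$. Its image $\Sigma$ in $U$ is integral and satisfies \eqref{eq:integral}.

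Let $\nu$ be a divisorial valuation on a subvariety $Z\subset U_{\Qbar}$ whose centre is contained in $\mathcal D$ but not in $\EE$. Lift the generic point of $Z$ to $\widetilde P$. By semistable reduction in invariant theory \cite[Lem.~5.3]{Mu}, after a finite extension of the function field and the action of an element of $\GL_N$, the resulting form is integral at a valuation over $\nu$ and has semistable reduction. This reduction maps to the generic point of the centre of $\nu$, so it is neither regular nor exact. Spreading out and applying Lemma~\ref{lem:split}, we see that $\nu$ splits. The theorem now follows from Corollary~\ref{cor:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
In case (1) the functions $\lambda_v(\EE,X)$, $v\in S_\infty$, are bounded. So Theorem~\ref{thm:height} and Northcott's theorem leave finitely many moduli points. Case (2) follows from (1) by compactness, after replacing the subvariety by the union of its Galois conjugates.

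For (3), note that the invariant divisors of degree $d$ form a finite union of projective spaces. The Heisenberg group is unitary and irreducible, so by Schur's lemma the moment map vanishes at each invariant divisor $X$. Thus $X$ is polystable. Moreover, the Heisenberg group is weakly exceptional \cite{CS}, which means that $(\PP^{N-1},\frac NdX)$ is log canonical for every such $X$. By Lemma~\ref{lem:mild}, the image of these projective spaces is a closed subset of $\Mbar$ disjoint from $\EE$, and (2) applies.
\end{proof}

\begin{remark}\label{rem:octic}
The set $\EE$ is non-empty for octic surfaces. Let $q=y_1^2+y_2^2+y_3^2$ and $F=q(x^2-q)^3$. If $F$ were unstable, it would be destabilised by a one-parameter subgroup commuting with $\mathrm{SO}_3$ \cite{Ke}, hence with weights proportional to $(3,-1,-1,-1)$. But the terms $q^4$ and $qx^6$ have weights of opposite sign. So $F$ is semistable.

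On the \'etale double cover $s^2=q$ of $W_F$, put $u=x/s$. Then $s^8(u^2-1)^3=1$ and $\Omega=s^4du\wedge\omega$, where $\omega$ is pulled back from the affine quadric $q=1$ by $y/s$. As $s^4du=-d(u(u^2-1)s^4)$, the form $F$ is exact. The full conjecture for hypersurfaces therefore requires a further argument near $\EE$.
\end{remark}

\end{document}
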